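\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\KL}{KL}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Optimal bounds in the probabilistic Tits alternative for circle homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a random walk on $\Homeo(S^1)$ with no invariant probability measure. We prove that $N$ independent copies of its $n$-th step fail to be in ping-pong position with probability at most $N^{3/2}(\rho+o(1))^n$, where $\rho<1$ is the spectral radius of the walk on half-densities. Neither $\rho$ nor the exponent $3/2$ can be improved in general. We also prove exponential synchronization, with an exponentially small error, at every rate below the minimal Furstenberg entropy.

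\noindent{\bf Keywords.} Circle homeomorphism, random walk, Tits alternative, spectral radius, synchronization.

\noindent{\bf MSC classes:} 37E10, 37H12, 60B15, 20E05
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Tits, a finitely generated linear group that is not virtually solvable contains a nonabelian free group \cite{Tits}. Margulis proved a counterpart for the circle, which Ghys had conjectured: a subgroup of $\Homeo(S^1)$ that preserves no probability measure contains a nonabelian free group \cite{Margulis,Ghys}. The free group comes from the following configuration.

\begin{dfn}
A tuple $(f_1,\dots,f_N)$ in $\Homeo(S^1)$, $N\ge2$, is \emph{Schottky} if there are sets $U_1,V_1,\dots,U_N,V_N$ with pairwise disjoint closures, each a finite union of open intervals, such that $f_i(S^1\setminus U_i)\subseteq V_i$ for every $i$.
\end{dfn}

A Schottky tuple is a free basis of the group it generates. We ask how likely a random tuple is to be Schottky. The \emph{random walk driven by} a probability measure $\mu$ on $\Homeo(S^1)$ is $Z_n=g_n\cdots g_1$, where the $g_i$ are independent with law $\mu$. We call $\mu$ \emph{non-elementary} if no probability measure on $S^1$ is invariant under all of $\supp\mu$.

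Aoun proved that independent random walks on non-virtually solvable linear groups generate free groups with exponentially high probability, under a moment condition \cite{Aoun}. See \cite{AounSert} for hyperbolic spaces. Gilabert Vio obtained such a bound for proximal groups of circle diffeomorphisms, again under a moment condition \cite{GV}. Choi removed these restrictions by means of Gou\"ezel's pivoting technique \cite{Gouezel}. To our knowledge, his is the strongest result so far.

\begin{thm}[\cite{Choi}]\label{thm:choi1}
Let $Z^1_n,Z^2_n$ be independent random walks driven by non-elementary measures $\mu_1,\mu_2$. There is $\kappa>0$, locally uniform in $(\mu_1,\mu_2)$, such that $(Z_n^1,Z_n^2)$ is Schottky with probability at least $1-\kappa^{-1}e^{-\kappa n}$.
\end{thm}

This leaves open what the exponential rate should be, and how many walks can be played against each other. Both questions are answered by one invariant. For probability measures $\nu,\nu'$ on $S^1$, let $\langle\nu,\nu'\rangle=\int\sqrt{d\nu\,d\nu'}$ be their Hellinger affinity. Put
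\[
\|\mu\|=\sup_{\nu,\nu'}\int\langle g\nu,\nu'\rangle\,d\mu(g),\qquad
\rho(\mu)=\inf_{m\ge1}\|\mu^{*m}\|^{1/m}.
\]
These are the norm and the spectral radius of $\mu$ acting on half-densities. We have $\rho(\mu)<1$ exactly when $\mu$ is non-elementary (Proposition \ref{prop:weights}).

\begin{theorem}\label{thm:A}
Let $\mathcal M$ be a compact (for instance, finite) set of probability measures on $\Homeo(S^1)$, and let $a<1$ satisfy $\rho(\mu)<a$ for all $\mu\in\mathcal M$. There is $C>0$ with the following property. For all $N\ge2$ and $n\ge1$, and all independent random walks $Z^1,\dots,Z^N$ driven by measures in $\mathcal M$,
\begin{equation}\label{eq:A}
\Prob\big((Z^1_n,\dots,Z^N_n)\text{ is not Schottky}\big)\le C\,N^{3/2}a^n .
\end{equation}
The same $C$ works for all measures in a neighborhood of $\mathcal M$.
\end{theorem}

Thus the probability of failure in Theorem \ref{thm:choi1} decays at every exponential rate below $-\log\max_i\rho(\mu_i)$. Moreover, if $0<t<\frac23\log(1/\rho(\mu))$, then $\lceil e^{tn}\rceil$ independent copies of $Z_n$ are a free basis with exponentially high probability.

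Two related results are known for hyperbolic groups. De la Salle showed that a symmetric walk reaches a proper power with a probability that decays at the rate of Kesten's spectral radius \cite{dlS}. Bassino, Nicaud and Weil studied exponentially large random tuples in free groups through the absence of long common prefixes \cite{BNW}.

We turn to synchronization, a phenomenon studied by Antonov \cite{Antonov}, Kleptsyn--Nalskii \cite{KN} and Deroin--Kleptsyn--Navas \cite{DKN}. Malicet proved that a non-elementary walk almost surely contracts a neighborhood of any given point exponentially fast \cite{Malicet}. Choi made this quantitative. Call $\mu$ \emph{proximal} if the semigroup generated by $\supp\mu$ brings any two points arbitrarily close together.

\begin{thm}[\cite{Choi}]\label{thm:choi2}
Let $\mu$ be non-elementary and let $\lambda$ be a probability measure on $S^1$. There are $q<1$ and $\kappa>0$ such that the following holds for all $x$ and $n$ with probability at least $1-\kappa^{-1}e^{-\kappa n}$. Some open set $I\ni x$, which is an interval if $\mu$ is proximal, satisfies $\lambda(I)\ge1-q^n$ and $\lambda(Z_kI)\le q^k$ for all $k\ge n$.
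\end{thm}

We determine the range of contraction rates for which such a statement holds. Write $\KL$ for relative entropy, and set
\[
h_\mu(\nu)=\int\KL(g\nu\,\|\,\mu*\nu)\,d\mu(g),\qquad
h(\mu)=\inf\{h_\mu(\nu):\mu*\nu=\nu\}.
\]
So $h(\mu)$ is the least Furstenberg entropy of a stationary measure. It lies in $(0,\infty]$ when $\mu$ is non-elementary.

\begin{theorem}\label{thm:B}
Let $\mu$ be non-elementary and let $0<r<h(\mu)$. There is $\kappa>0$ such that, for all $x\in S^1$, all probability measures $\lambda$ on $S^1$ and all $n\ge1$,
\begin{equation}\label{eq:B}
\Prob\left(\begin{array}{c}\text{some open set $I\ni x$ satisfies $\lambda(I)\ge1-e^{-\kappa n}$}\\ \text{and $\lambda(Z_kI)\le e^{-rk}$ for all $k\ge n$}\end{array}\right)\ge1-\frac1\kappa e^{-\kappa n}.
\end{equation}
If $\mu$ is proximal, $I$ can be required to be an interval. The same $\kappa$ works for all measures in a neighborhood of $\mu$.
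\end{theorem}

In the proximal case, take $\lambda=\frac12(\Leb+\delta_y)$. Then, with exponentially high probability, $d(Z_kx,Z_ky)\le2e^{-rk}$ for all $k\ge n$. Theorem \ref{thm:B} is analogous to Gou\"ezel's theorem that a walk on a hyperbolic space is exponentially unlikely to move at any speed below its drift \cite{Gouezel}. Entropy already controls the almost sure contraction in Malicet's proof. The new point is an exponential error bound for the whole range of rates.

Our proofs use no pivots. A minimax argument, in the spirit of the converse to Schur's test \cite{Gagliardo}, turns the bound on $\rho$ into a substitute for the derivative of a homeomorphism. This gives a square-root estimate that resembles Haagerup's inequality \cite{Haagerup}. It bounds the probability that a small arc stays small and connects one of $M$ prescribed pairs of points. Theorem \ref{thm:A} then follows from a deterministic criterion for a tuple to be Schottky, in terms of what we call bridges. Bridges are modeled on the empty rectangles that define veering triangulations \cite{Gueritaud}. For Theorem \ref{thm:B} we also use the additivity of Furstenberg entropy, in the form given by Gorodetski and Kleptsyn \cite{GK}.

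\subsection{Sharpness of the results}

None of the constants $\rho(\mu)$, $3/2$ and $h(\mu)$ can be improved.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item For all symmetric non-elementary measures $\mu_1,\mu_2$ on $\PSL_2(\R)$,
\[
\limsup_{n\to\infty}\Prob\big((Z_n^1,Z_n^2)\text{ is not Schottky}\big)^{1/n}=\max\{\rho(\mu_1),\rho(\mu_2)\}.
\]
\item For every $\epsilon>0$ there is a symmetric, compactly supported $\mu$ with $0<\rho(\mu)<1$ that has the following property. With probability tending to $1$, among $\lceil\rho(\mu)^{-(2/3+\epsilon)n}\rceil$ independent copies of $Z_n$ there are two that satisfy a nontrivial relation.
\item If $\mu$ is non-elementary and $r>h(\mu)$, there is a stationary measure $\lambda$ for which \eqref{eq:B} does not hold for all $n$, whatever $x$ and $\kappa>0$ are.
\end{enumerate}
\end{theorem}

By (2), the exponent $3/2$ in \eqref{eq:A} cannot be lowered, even if one asks only for a free basis. We do not claim that \eqref{eq:A} is attained by every individual measure, and we do not treat the endpoint $r=h(\mu)$. As in Theorem \ref{thm:choi1}, the sets $U_i,V_i$ are allowed to be disconnected.

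\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:bridges} proves the deterministic criterion. Section \ref{sec:walks} proves Theorems \ref{thm:A} and \ref{thm:B}, assuming Proposition \ref{prop:weights}. That proposition is proved in Section \ref{sec:minimax}, and Theorem \ref{thm:C} in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Let $S^1=\R/\mathbb Z$, and let $G=\Homeo(S^1)$ with the $C^0$ topology. Elements of $G$ may reverse orientation. All measures are Borel. Spaces of probability measures carry the weak topology, in which convolution is continuous. The events below that quantify over arcs or open sets are analytic, hence measurable.

A \emph{closed arc} is a point or a closed interval other than the whole circle. Given an integer $K\ge3$, let $D=\{j/K:0\le j<K\}$, and call an arc \emph{short} if its length is at most $1/K$. An arc whose interior misses $D$ is short. A closed arc of length $1/K$ meets $D$.

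We use the standard variational formulas
\begin{align}
2\langle\nu,\nu'\rangle&=\inf_{u\in C(S^1)}\Big(\int e^u\,d\nu+\int e^{-u}\,d\nu'\Big),\label{eq:var1}\\
1-\KL(\nu\,\|\,\nu')&=\inf_{u\in C(S^1)}\Big(\int u\,d\nu+\int e^{-u}\,d\nu'\Big).\label{eq:var2}
\end{align}
Both quantities are unchanged when one homeomorphism is applied to both measures. Affinity equals $1$ only for equal measures, and it does not decrease under a Markov kernel. On any Polish space, relative entropy is jointly convex and lower semicontinuous, and it satisfies the chain rule \cite{DE}.

A \emph{weight} is a finite sum $c(g,x)=\sum_i\chi_i(g)u_i(x)$, where the $\chi_i:G\to\R$ and $u_i:S^1\to\R$ are bounded and continuous. A weight is bounded, and the functions $c(g,\cdot)$ are equicontinuous.

\section{Bridges and Schottky tuples}\label{sec:bridges}

Let $R$ be a rose with base vertex $o$ and $N\ge2$ petals, each subdivided into $\ell\ge2$ edges. Label each oriented edge $e$ by some $g_e\in G$, with $g_{\bar e}=g_e^{-1}$. For a path $\gamma=e_1\cdots e_k$, put $|\gamma|=k$ and $g_\gamma=g_{e_k}\cdots g_{e_1}$. Let $f_1,\dots,f_N$ be the elements read around the petals. Fix $K\ge3$.

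\begin{dfn}
A reduced path $e_1\cdots e_k$, $k\ge1$, is a \emph{bridge} if there is a closed arc $J_0$ whose images $J_j=g_{e_j}\cdots g_{e_1}J_0$ satisfy the following: $J_0$ and $J_k$ meet $D$, and the interior of $J_j$ misses $D$ for $0<j<k$.
\end{dfn}

Passing to a minimal subarc, we can arrange that the interiors of $J_0$ and $J_k$ also miss $D$. Then all the $J_j$ are short. The reverse of a bridge is a bridge.

\begin{lem}\label{lem:split}
A bridge of length at least $2$ is a concatenation of two shorter bridges.
\end{lem}

\begin{proof}
If necessary, move an endpoint of $J_0$ outward until some $J_j$ with $0<j<k$ first meets $D$. The interiors of $J_1,\dots,J_{k-1}$ still miss $D$. Hence $e_1\cdots e_j$ and $e_{j+1}\cdots e_k$ are bridges.
\end{proof}

\begin{thm}\label{thm:criterion}
If the lengths of bridges are bounded, then $(f_1,\dots,f_N)$ is Schottky.
\end{thm}

\begin{proof}
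Let $L$ bound the lengths. Let $T$ be the universal cover of $R$. Its vertices are the reduced paths starting at $o$, and $\tilde o$ denotes the trivial path. The free group $F=\pi_1(R,o)$ acts freely on $T$. Let $f\in F$ act on $S^1$ by $g_f^{-1}$. For a vertex $v$, call the points of $P_v=g_v^{-1}D$ the \emph{marks of $v$}. Then $P_{fv}=fP_v$. We use the hypothesis in the following form.

\begin{itemize}
\item[$(*)$] Suppose that a closed arc $J$ contains a mark of $v$ and a mark of $w$. List, in order along the geodesic $[v,w]$, the vertices $v$, $w$ and those that have a mark in the interior of $J$. Then consecutive vertices on the list are at distance at most $L$.
\end{itemize}
Indeed, the geodesic between consecutive listed vertices projects to a bridge. We will construct a continuous $F$-equivariant map $\phi:S^1\to\overline T=T\cup\partial T$.

\smallskip
\emph{Step 1: marks and tiles.} By $(*)$ with $J=\{p\}$, a point $p$ is a mark of only finitely many vertices.

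Next, every mark $p\in P_v$ has a nearest mark on each side. To see this, consider the finitely many marks of vertices within distance $L$ of $v$, and let $q$ be the first of them after $p$. Suppose that some $p'\in(p,q)$ is a mark of a vertex $w$. Then $d(v,w)>L$. By $(*)$ for $[p,p']$, some vertex within distance $L$ of $v$ has a mark in $(p,p')$. This contradicts the choice of $q$. The other side is symmetric.

Call the closed arcs between neighboring marks \emph{tiles}. Their union $\Omega$ is open and $F$-invariant, and the tiles are locally finite in $\Omega$. The stabilizer of a mark or of a tile preserves a finite nonempty set of vertices, so it is trivial. We can therefore choose equivariantly, for each mark $p$, a vertex $\phi(p)$ with $p\in P_{\phi(p)}$. We can also map each tile, equivariantly and continuously, onto the geodesic between the images of its endpoints. This defines $\phi$ continuously on $\Omega$.

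\smallskip
\emph{Step 2: extension to the circle.} Let $X$ be a component of $S^1\setminus\Omega$. It is a closed arc containing no marks, and marks accumulate on it from both sides. Choose closed arcs $J_1\supseteq J_2\supseteq\cdots$ whose endpoints are marks and whose intersection is $X$. Let $T_k$ be the smallest subtree containing $\phi(p)$ for all marks $p\in J_k$. Then $\phi(J_k\cap\Omega)\subseteq T_k$.

By $(*)$, every vertex of $T_k$ is within distance $L$ of a vertex that has a mark in $J_k$. Any fixed vertex has no mark in $J_k$ for large $k$. Thus the $T_k$ leave every ball. Their closures are nested, compact and connected, so they shrink to a single end of $T$. Let $\phi$ send $X$ to this end.

The end does not depend on the choice of the $J_k$, so $\phi$ is equivariant. The same construction for the other components contained in $J_k$ shows that $\phi(J_k)\subseteq\overline{T_k}$. Hence $\phi$ is continuous at the points of $X$.

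\smallskip
\emph{Step 3: ping-pong.} Let $s$ range over the $N$ standard generators of $F$ and their inverses. Identify $[\tilde o,s\tilde o]$ with $[0,1]$. Let $\psi_s:S^1\to[0,1]$ be $\phi$ followed by the nearest-point projection onto this segment. These functions are continuous, and
\[
\psi_s\psi_{s'}=0\quad(s\ne s'),\qquad \psi_s(sx)=1-\psi_{s^{-1}}(x).
\]
Each $\psi_s$ vanishes somewhere, because the image of $\phi$ contains an $F$-orbit of vertices.

Let $W_s$ be the union of those components of $\{\psi_s>1/3\}$ that meet $\{\psi_s\ge1/2\}$. By compactness, $W_s$ is a finite union of open intervals. The closures of the $W_s$ are pairwise disjoint. If $x\notin W_{s^{-1}}$, then $\psi_s(sx)>1/2$, so $sx\in W_s$. The elements $s$ act as the $f_i^{\pm1}$, so the theorem follows.
\end{proof}

\section{Balanced measures and random walks}\label{sec:walks}

This section contains the probabilistic arguments. They rest on the following notion, in which $A$ and $B$ play the roles of $|g'|^{1/2}$ and $|(g^{-1})'|^{1/2}$.

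\begin{dfn}
A random element $g$ of $G$, or its law, is \emph{$(b,K)$-balanced} if there are Borel functions $A,B:G\times S^1\to(0,\infty)$ such that:
\begin{enumerate}
\item $\E A(g,x)\le b$ and $\E B(g,y)\le b$ for all $x,y\in S^1$;
\item $A(f,x)B(f,y)\ge1$ whenever $f\in G$, $x\in J$ and $y\in fJ$ for a closed arc $J$ such that $J$ and $fJ$ are short.
\end{enumerate}
\end{dfn}

The property is preserved by increasing $b$ or $K$, and by replacing $g$ with $g^{-1}$. Every random element is $(1,K)$-balanced, with $A=B=1$. The next proposition is proved in Section \ref{sec:minimax}.

\begin{prop}\label{prop:weights}
Let $\mu$ be a probability measure on $G$.
\begin{enumerate}
\item If $\|\mu\|<b$, there is $K$ such that all measures near $\mu$ are $(b,K)$-balanced.
\item If $\mu$ is non-elementary, then $h(\mu)>0$, and $\|\mu^{*m}\|<1$ for all large $m$. Otherwise $\rho(\mu)=1$.
\item If $0<r<h(\mu)$, then for every large $m$ there is a weight $c$ such that, for all $\eta$ near $\mu^{*m}$ and all $x,y\in S^1$,
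\[
\int c(g,x)\,d\eta(g)\le-rm,\qquad \int e^{-c(g,g^{-1}y)}\,d\eta(g)\le1 .
\]
\end{enumerate}
\end{prop}

We say that a pair of points $(x,y)$ is \emph{linked} by $g_1,\dots,g_k$ if there is a closed arc $J_0$ such that all the arcs $J_j=g_j\cdots g_1J_0$, $0\le j\le k$, are short, with $x\in J_0$ and $y\in J_k$. The square root in the next lemma is the source of the exponent $3/2$.

\begin{lem}\label{lem:link}
Let $g_1,\dots,g_k$ be independent, with $g_i$ being $(b_i,K)$-balanced. For every finite set $\Pi\subseteq S^1\times S^1$,
\[
\Prob(\text{some pair in $\Pi$ is linked})\le(k+1)\sqrt{K\,\#\Pi}\;b_1\cdots b_k .
\]
\end{lem}

\begin{proof}
Let $A_i,B_i$ be the functions for $g_i$. For $0\le i\le j\le k$ define
\[
\mathcal A_{i,j}(z)=\prod_{u=i+1}^jA_u(g_u,\,g_{u-1}\cdots g_{i+1}z),\qquad
\mathcal B_{i,j}(z)=\prod_{u=i+1}^jB_u\big(g_u,\,(g_j\cdots g_{u+1})^{-1}z\big).
\]
Both depend only on $g_{i+1},\dots,g_j$. Both have expectation at most $b_{i+1}\cdots b_j$: for $\mathcal A$ integrate in the order $g_j,g_{j-1},\dots$, and for $\mathcal B$ in the opposite order. Put
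\[
X=\sum_{j=0}^k\sum_{p\in D}\mathcal B_{0,j}(p)\,\mathcal A_{j,k}(p),\qquad
Y=\sum_{j=0}^k\sum_{(x,y)\in\Pi}\mathcal A_{0,j}(x)\,\mathcal B_{j,k}(y).
\]
By independence, $\E X\le(k+1)K\,b_1\cdots b_k$ and $\E Y\le(k+1)\,\#\Pi\;b_1\cdots b_k$.

Suppose that $(x,y)\in\Pi$ is linked. If no $J_j$ meets $D$, enlarge $J_0$ until one first does. All the arcs remain short. So we may assume that some $J_j$ contains a point $p\in D$. Multiplying the inequalities (2) of the definition gives
\[
\mathcal A_{0,j}(x)\,\mathcal B_{0,j}(p)\ge1,\qquad \mathcal A_{j,k}(p)\,\mathcal B_{j,k}(y)\ge1 .
\]
Hence $XY\ge1$. Finally, $\Prob(XY\ge1)\le\E\sqrt{XY}\le\sqrt{\E X\,\E Y}$.
\end{proof}

\subsection{Probabilistic Tits alternative}

Give the rose of Section \ref{sec:bridges} random labels. Assume that the labels of distinct unoriented edges are independent, and that $g_e$ is $(b_e,K)$-balanced with $b_e=b_{\bar e}\le1$. Write $b(\sigma)$ for the product of the $b_e$ along a path $\sigma$. Assume that this product is at most $\beta$ around each petal.

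We say that a path \emph{uses} an edge if it crosses it in either direction. The symbol $\lesssim$ denotes inequality up to a factor that is a universal polynomial in $K$ and $\ell$.

Let $\sigma$ be a nonempty path of length at most $2\ell$ that uses no edge twice. A \emph{family with core $\sigma$} is a finite set of reduced paths of the form $\alpha\sigma\omega$, where $\alpha$ and $\omega$ use no edge of $\sigma$.

\begin{lem}\label{lem:family}
Let $\mathcal F_1,\mathcal F_2$ be families with cores $\sigma_1,\sigma_2$. Then
\begin{equation}\label{eq:one}
\Prob(\mathcal F_1\text{ contains a bridge})\lesssim\sqrt{\#\mathcal F_1}\;b(\sigma_1).
\end{equation}
If no member of $\mathcal F_1$ uses an edge of $\sigma_2$, then
\begin{equation}\label{eq:two}
\Prob(\mathcal F_1\text{ and }\mathcal F_2\text{ both contain a bridge})\lesssim\sqrt{\#\mathcal F_1\,\#\mathcal F_2}\;b(\sigma_1)b(\sigma_2).
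\end{equation}
\end{lem}

\begin{proof}
If $\alpha\sigma_1\omega$ is a bridge, then for some $p,q\in D$ the pair $(g_\alpha p,\,g_\omega^{-1}q)$ is linked by the labels of $\sigma_1$. Conditionally on the labels outside $\sigma_1$, these pairs range over a fixed set of size at most $K^2\,\#\mathcal F_1$. Lemma \ref{lem:link} therefore gives \eqref{eq:one}, even conditionally on those labels.

For \eqref{eq:two}, condition on the labels outside $\sigma_2$. They determine whether $\mathcal F_1$ contains a bridge. Now apply the conditional bound to $\mathcal F_2$, and then \eqref{eq:one} to $\mathcal F_1$.
\end{proof}

\begin{prop}\label{prop:bridges}
The probability that there is a bridge of length at least $3\ell$ is $\lesssim N^{3/2}\beta$.
\end{prop}

\begin{proof}
We may assume that $N^{3/2}\beta\le1$. A \emph{loop} is a path from $o$ to $o$ that goes once around a petal, in either direction. A \emph{stub} is a reduced path of length less than $\ell$, possibly empty, that starts or ends at $o$ and does not pass through $o$ in between. There are $\lesssim N$ loops and stubs. A reduced path that visits $o$ consists of a stub, some loops, and another stub.

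A path \emph{covers} a petal if it uses all its edges. Call a reduced path \emph{large} if it contains two loops, or if it stays within two petals and covers one of them. Every reduced path of length at least $3\ell$ is large.

Suppose that a large bridge exists, and let $\gamma$ be a shortest one. By Lemma \ref{lem:split}, $\gamma=\gamma_1\gamma_2$, where $\gamma_1,\gamma_2$ are bridges that are not large. We list the possible configurations and bound the probability of each. We reverse $\gamma$ whenever convenient.

\smallskip
\emph{Case 1: $\gamma$ contains at most one loop.} Then $\gamma$ stays within two petals and covers one of them. It has the form $\alpha s\omega$ or $\alpha\omega$, where $s$ is a loop and $\alpha,\omega$ are stubs.

(a) Suppose that $\gamma=\alpha s\omega$ and that the stubs use no edge of $s$. Then both stubs lie in a single other petal. For each $s$, such paths form a family with core $s$ and size $\lesssim N$. By \eqref{eq:one}, the total probability is $\lesssim N\cdot\sqrt N\beta$.

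(b) Otherwise, either $\gamma=\alpha\omega$ lies in one petal, or, after reversal, $\gamma=\alpha s\omega$ with $\alpha$ a nonempty stub in the petal of $s$. In both situations, the edges of $\gamma$ in this petal form an initial segment of length at least $\ell$.

Neither $\gamma_1$ nor $\gamma_2$ covers a petal, since they are not large. So $|\gamma_1|<\ell$. Write the first $\ell$ edges of $\gamma$ as $\gamma_1\sigma$, and write $\gamma_2=\sigma\omega'$. The path $\omega'$ uses no edge of $\sigma$, for otherwise $\gamma_2$ would cover the petal.

There are $\lesssim N$ choices of $\gamma_1$. Each determines $\sigma$ and leaves $\lesssim N$ choices of $\omega'$. Apply \eqref{eq:two} with cores $\gamma_1$ and $\sigma$, where $\mathcal F_1=\{\gamma_1\}$. The total probability is $\lesssim N\cdot\sqrt N\beta$.

\smallskip
\emph{Case 2: $\gamma$ contains at least two loops.} The splitting destroys at most one loop, and each $\gamma_i$ contains at most one. After reversal, $\gamma_1$ contains a loop, and we can write
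\[
\gamma_1=\alpha\,s\,t_1,\qquad \gamma_2=t_2\,s'\,\omega .
\]
Here $\alpha,\omega$ are stubs, $s$ and $t=t_1t_2$ are loops, $t_2$ is nonempty, and $s'$ is a loop or is empty.

Since $\gamma_1$ is not large, $\alpha$, $s$ and $t_1$ are nonempty and lie in three different petals. If $s'$ is a loop, the same holds for $t_2$, $s'$ and $\omega$. If $s'$ is empty, then $\omega$ uses no edge of $t_2$, because $\gamma_2$ does not cover the petal of $t$.

(c) Suppose that $s'$ is empty or lies in the petal of $s$. There are $\lesssim N^2$ choices of $(s,t_1,t_2,s')$. Let $\mathcal F_1$ consist of the paths $\alpha st_1$ with $\alpha$ outside the petals of $s$ and $t$. Let $\mathcal F_2$ consist of the paths $t_2s'\omega$ with $\omega$ using no edge of $t_2$. Both families have size $\lesssim N$. By \eqref{eq:two} with cores $st_1$ and $t_2$, the total probability is $\lesssim N^2\cdot N\beta^2$.

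In the remaining cases, $s,t,s'$ are loops in three different petals. There are $\lesssim N^3$ choices of $(s,t_1,t_2,s')$.

(d) Suppose that $\alpha$ is not in the petal of $s'$, or that $\omega$ is not in the petal of $s$. After reversal we may assume the former. Let $\mathcal F_1$ consist of the paths $\alpha st_1$ with $\alpha$ outside all three petals. Let $\mathcal F_2$ consist of the paths $t_2s'\omega$ with $\omega$ outside the petals of $t$ and $s'$. By \eqref{eq:two} with cores $st_1$ and $t_2s'$, the total probability is $\lesssim N^3\cdot N\beta^3$.

(e) Suppose that $\alpha$ is in the petal of $s'$ and $\omega$ is in the petal of $s$. Now there are only $\lesssim1$ choices of $\alpha$ and $\omega$. By \eqref{eq:two} with cores $st_1$ and $t_2$, the total probability is $\lesssim N^3\beta^2$.

\smallskip
Since $N^{3/2}\beta\le1$, both $N^3\beta^2$ and $N^4\beta^3$ are at most $N^{3/2}\beta$.
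\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For each $\mu\in\mathcal M$, choose $m$ and $a_\mu<a$ with $\|\mu^{*m}\|<a_\mu^m$. By Proposition \ref{prop:weights}(1) and the continuity of convolution, there is $K$ such that $\eta^{*m}$ is $(a_\mu^m,K)$-balanced for all $\eta$ near $\mu$. Cover $\mathcal M$ by finitely many of these neighborhoods. We obtain $a_0<a$, $m_0$ and $K$ such that, for every $\eta$ in their union, $\eta^{*m}$ is $(a_0^m,K)$-balanced for some $m\le m_0$.

Take $\ell=n+1$. Cut the $i$-th walk into $\lfloor n/m\rfloor$ blocks of $m$ steps, where $m$ is associated with its driving measure, and one remaining block. Label the $i$-th petal by these blocks, followed by identity maps. Then $f_i=Z_n^i$. Assign $b_e=a_0^m$ to the full blocks and $b_e=1$ to the other edges, so that we can take $\beta=a_0^{n-m_0}$.

By Theorem \ref{thm:criterion} and Proposition \ref{prop:bridges}, the tuple fails to be Schottky with probability at most $N^{3/2}a_0^{n-m_0}$ times a fixed polynomial in $n$. This is at most $CN^{3/2}a^n$.
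\end{proof}

\subsection{Exponential synchronization}

Let $\mu$ and $r$ be as in Theorem \ref{thm:B}. Fix $r<r'<h(\mu)$ and put $\epsilon=(r'-r)/5$. By Proposition \ref{prop:weights}, we can choose $m$, $b<1$, $K\ge7$ and a weight $c$ with the following properties. The measure $\mu^{*m}$ is $(b,K)$-balanced, the weight satisfies part (3) of the proposition with $r'$ in place of $r$, and
\begin{equation}\label{eq:osc}
|c(g,x)-c(g,x')|\le\epsilon\quad\text{whenever }d(x,x')\le3/K .
\end{equation}
These choices remain valid for measures near $\mu$. Write $Y_j=Z_{mj}$. An arc $J$ is \emph{$i$-stable} if $Y_jJ$ is short for all $j\ge i$.

\begin{lem}\label{lem:exit}
For $z\in S^1$ and $j\ge1$, let $E_j(z)$ be the following event: there is a closed arc $J\ni z$ such that $J,Y_1J,\dots,Y_{j-1}J$ are short and $Y_jJ$ is not. Then $\Prob(E_j(z))\le(j+1)Kb^j$. In particular, $z$ almost surely lies in a $0$-stable open arc.
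\end{lem}

\begin{proof}
On $E_j(z)$, shrink $J$ towards $z$ until $Y_jJ$ has length exactly $1/K$. Then $Y_jJ$ meets $D$, so a pair in $\{z\}\times D$ is linked by the first $j$ blocks. The bound follows from Lemma \ref{lem:link}.

By the Borel--Cantelli lemma, almost surely only finitely many $E_j(z)$ occur. An arc around $z$ that stays short up to the last such time is $0$-stable.
\end{proof}

\begin{lem}\label{lem:prox}
Suppose that $\mu$ is proximal. There are $C,\kappa>0$, uniform near $\mu$, such that for all $x\ne z$ and $i\ge0$,
\[
\Prob(\text{neither of the two closed arcs joining $x$ and $z$ is $i$-stable})\le Ce^{-\kappa i}.
\]
\end{lem}

\begin{proof}
Choose $j_0$ with $\sum_{j\ge j_0}(j+1)Kb^j<1/4$. Choose $\delta>0$ such that, with probability greater than $3/4$, each $Y_j$ with $0\le j<j_0$ maps every closed arc of length at most $\delta$ to an arc of length less than $1/K$. By Lemma \ref{lem:exit}, any given arc of length at most $\delta$ is $0$-stable with probability at least $1/2$.

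For each pair $(x,z)$ there is $j$ with $\Prob(d(Y_jx,Y_jz)<\delta)>0$. Indeed, proximality gives words in $\supp\mu$ that bring $x$ and $z$ arbitrarily close. Their lengths can be made divisible by $m$ by appending fewer than $m$ copies of a fixed element. This probability is lower semicontinuous in $(\mu,x,z)$. By compactness, there are $L\ge1$ and $p>0$ such that, for every pair, it is at least $2p$ for some $j\le L$. Hence one of the two arcs is $L$-stable with probability at least $p$. The choices of $\delta$, $L$ and $p$ can be made uniformly near $\mu$.

Let $\tau\in[L,\infty]$ be the first time $j$ by which each of the two arcs has failed to be short at some time in $[L,j]$. Then $\Prob(\tau<\infty)\le1-p$. At time $L$ at most one of the arcs is short, so Lemma \ref{lem:exit} gives $\Prob(\tau=L+j)\le(j+1)Kb^j$ for $j\ge1$. Therefore, for a small $\kappa>0$ independent of the pair,
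\[
\E[e^{\kappa\tau};\,\tau<\infty]\le1-p/2 .
\]
If $\tau$ is finite, repeat the trial from time $\tau$ with the current pair of points, and so on. Almost surely, some trial never ends. Let $\Theta$ be its starting time. The strong Markov property gives $\E e^{\kappa\Theta}\le\sum_{u\ge0}(1-p/2)^u=2/p$. One of the two arcs is $(\Theta+L)$-stable, so Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $M=\sup|c|$ and
\[
S_j(z)=\sum_{i=1}^jc\big(Y_iY_{i-1}^{-1},\,Y_{i-1}z\big).
\]
Each summand has conditional expectation at most $-r'm$, given the earlier blocks. By the Azuma--Hoeffding inequality,
\begin{equation}\label{eq:azuma}
\Prob\big(S_j(z)>-(r'm-\epsilon)j\big)\le e^{-\epsilon^2j/8M^2}.
\end{equation}
For $k\ge1$ and $j=\lfloor k/m\rfloor$, put $\Xi_k=\int e^{-S_j(Z_k^{-1}y)}\,d\lambda(y)$. When the orbit is written in terms of its endpoint $y$, the point $Y_iZ_k^{-1}y$ depends only on the steps after the $i$-th block. We can thus integrate the blocks in the order first, second, and so on. The second inequality in Proposition \ref{prop:weights}(3) then gives $\E\,\Xi_k\le1$.

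Fix $n$, and put $n_0=\lfloor n/m\rfloor$ and $i_0=\lfloor\epsilon n_0/2M\rfloor$. Call $z$ \emph{good} if:
\begin{itemize}
\item $S_j(z)\le-(r'm-\epsilon)j$ for all $j\ge n_0$;
\item $z$ lies in a $0$-stable open arc $O_z$;
\item in the proximal case, some closed arc $J_z$ with endpoints $x$ and $z$ is $i_0$-stable (we take $J_x=\{x\}$).
\end{itemize}
By \eqref{eq:azuma} and Lemmas \ref{lem:exit} and \ref{lem:prox}, each $z$ fails to be good with probability at most $C_0e^{-2\kappa_0n}$. The constants $C_0,\kappa_0>0$ do not depend on $x$, $z$ or $n$, and they are uniform near $\mu$. By Fubini's theorem and Markov's inequality, the following hold outside an event of probability at most $2C_0e^{-\kappa_0n}+\sum_{k\ge n}e^{-\epsilon k}$:
\[
x\text{ is good},\qquad \lambda(\text{good points})\ge1-e^{-\kappa_0n},\qquad \Xi_k\le e^{\epsilon k}\ \text{ for all }k\ge n .
\]

For good $z$, set $I_z=O_z$ in the general case and $I_z=O_x\cup J_z\cup O_z$ in the proximal case. This is an open arc, and $Y_jI_z$ has length at most $3/K$ for $j\ge i_0$. Let $I$ be the union of the $I_z$. It is open, it contains $x$, and $\lambda(I)\ge1-e^{-\kappa_0n}$. In the proximal case $I$ is connected, and $Y_{i_0}I$ has length at most $6/K<1$. So $I$ is then an interval.

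For $z'\in I_z$ and $j\ge n_0$, inequality \eqref{eq:osc} gives
\[
S_j(z')\le S_j(z)+\epsilon j+2Mi_0\le-(r'm-3\epsilon)j .
\]
Hence, for $k\ge n$ and $j=\lfloor k/m\rfloor$,
\[
\lambda(Z_kI)\le e^{-(r'm-3\epsilon)j}\,\Xi_k\le e^{r'm}e^{-(r'-4\epsilon)k}=e^{r'm-\epsilon k}e^{-rk}.
\]
This is at most $e^{-rk}$ once $n\ge r'm/\epsilon$. For small enough $\kappa$ we obtain \eqref{eq:B} for these $n$, and the statement is vacuous for the remaining $n$.
\end{proof}

\section{Minimax technique}\label{sec:minimax}

We now prove Proposition \ref{prop:weights}. We use the following case of Fan's minimax theorem \cite{Fan}. Let $\Lambda(c,\xi)$ be real-valued, convex in $c$ on a vector space, and affine and continuous in $\xi$ on a compact convex set. Then $\inf_c\max_\xi\Lambda=\max_\xi\inf_c\Lambda$.

\begin{lem}\label{lem:minimax}
Let $\Phi:\R\to\R$ be convex and let $\eta$ be a probability measure on $G$. Define
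\[
Q(g,\nu,\nu')=\inf_{u\in C(S^1)}\Big(\int\Phi(u(x))\,d\nu(x)+\int e^{-u(g^{-1}y)}\,d\nu'(y)\Big),
\]
and, for a weight $c$,
\[
M_1(c,\eta)=\max_x\int\Phi(c(g,x))\,d\eta(g),\qquad M_2(c,\eta)=\max_y\int e^{-c(g,g^{-1}y)}\,d\eta(g).
\]
Then
\[
\inf_c\big(M_1(c,\eta)+M_2(c,\eta)\big)=\max_{\nu,\nu'}\int Q(g,\nu,\nu')\,d\eta(g),
\]
where the maximum is attained. For fixed $c$, both $M_1$ and $M_2$ are continuous in $\eta$.
\end{lem}

\begin{proof}
Put
\[
\Lambda(c;\nu,\nu')=\int\Big(\int\Phi(c(g,x))\,d\nu(x)+\int e^{-c(g,g^{-1}y)}\,d\nu'(y)\Big)d\eta(g).
\]
This is convex in $c$, and affine and continuous in $(\nu,\nu')$. Its maximum over $(\nu,\nu')$ is $M_1+M_2$. By the minimax theorem, it suffices to show that $\inf_c\Lambda=\int Q\,d\eta$ for fixed $\nu,\nu'$. The inequality $\ge$ is clear.

For the converse, take a dense sequence $(u_i)$ in $C(S^1)$. Let $q_i(g)$ be the expression minimized in the definition of $Q$, evaluated at $u_i$. Each $q_i$ is bounded and continuous, and $Q_k=\min_{i\le k}q_i$ decreases to $Q$. Given $k$ and $\delta>0$, normalize the functions $\max\{Q_k+\delta-q_i,0\}$, $i\le k$, to get a continuous partition of unity $(\chi_i)$ on $G$. By convexity, the weight $c=\sum_i\chi_iu_i$ satisfies $\Lambda\le\int Q_k\,d\eta+\delta$. Let $k\to\infty$ and $\delta\to0$.

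Finally, the integrands in $M_1$ and $M_2$ are bounded and continuous on $G\times S^1$. If $\eta_k\to\eta$ and $x_k\to x$, then $\eta_k\otimes\delta_{x_k}\to\eta\otimes\delta_x$. Since $S^1$ is compact, the two maxima are continuous in $\eta$.
\end{proof}

The identity in the next lemma is the additivity property of \cite[Section 2]{GK}. We include its short proof.

\begin{lem}\label{lem:entropy}
For all $\nu,\nu'$ and $m\ge1$,
\begin{equation}\label{eq:add}
\int\KL(g\nu\,\|\,\nu')\,d\mu^{*m}(g)=\sum_{j=0}^{m-1}h_\mu(\mu^{*j}*\nu)+\KL(\mu^{*m}*\nu\,\|\,\nu').
\end{equation}
If $r<h(\mu)$, then for all large $m$ the left side exceeds $rm$ for every $\nu,\nu'$. If $\mu$ is non-elementary, then $h(\mu)>0$.
\end{lem}

\begin{proof}
Let $\widehat\nu$ be the law of $(g,gx)$, where $g\sim\mu$ and $x\sim\nu$ are independent. For $m=1$, the left side of \eqref{eq:add} is $\KL(\widehat\nu\,\|\,\mu\otimes\nu')$. Conditioning on the second coordinate, the chain rule gives the right side. The general case follows by induction, because $\KL(fg\nu\,\|\,\nu')=\KL(g\nu\,\|\,f^{-1}\nu')$.

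We have $h_\mu(\nu)=\KL(\widehat\nu\,\|\,\mu\otimes(\mu*\nu))$, and both arguments depend affinely and continuously on $\nu$. So $h_\mu$ is convex and lower semicontinuous. By convexity, the left side of \eqref{eq:add} is at least $m\,h_\mu(\bar\nu_m)$, where $\bar\nu_m=\frac1m\sum_{j<m}\mu^{*j}*\nu$.

Suppose that $h_\mu(\bar\nu_m)\le r$ for arbitrarily large $m$, with $\nu$ depending on $m$. Any limit point of these $\bar\nu_m$ is stationary and has entropy at most $r$. This contradicts $r<h(\mu)$.

Finally, $h_\mu$ attains its minimum on the compact set of stationary measures. If $h_\mu(\nu)=0$ for a stationary $\nu$, then $g\nu=\nu$ for $\mu$-almost every $g$, and hence for every $g\in\supp\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
(1) Apply Lemma \ref{lem:minimax} with $\Phi=\exp$. By \eqref{eq:var1}, $Q=2\langle g\nu,\nu'\rangle$. So there is a weight $c$ with $M_1+M_2<2b$ at $\mu$. Adding a suitable constant to $c$ replaces both $M_1$ and $M_2$ by $\sqrt{M_1M_2}<b$. Choose $\delta>0$ such that $e^\delta M_1<b$. Choose $K$ such that each $c(g,\cdot)$ varies by at most $\delta$ on short arcs. Then
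\[
A(g,x)=e^{c(g,x)+\delta},\qquad B(g,y)=e^{-c(g,g^{-1}y)}
\]
show that $\mu$ is $(b,K)$-balanced. By continuity of $M_1$ and $M_2$, the same functions work near $\mu$.

(2) Let $\mu$ be non-elementary. Lemma \ref{lem:entropy} gives $h(\mu)>0$. By Lemma \ref{lem:minimax}, the supremum defining $\|\mu^{*m}\|$ is attained. If it equals $1$, there are $\nu,\nu'$ with $g\nu=\nu'$ for $\mu^{*m}$-almost every $g$. The left side of \eqref{eq:add} then vanishes, which is impossible for large $m$. If $\mu$ has an invariant probability measure $\nu$, taking $\nu'=\nu$ gives $\|\mu^{*m}\|=1$ for all $m$.

(3) Apply Lemma \ref{lem:minimax} with $\Phi(t)=t$ and $\eta=\mu^{*m}$. By \eqref{eq:var2}, $Q=1-\KL(g\nu\,\|\,\nu')$. For large $m$, Lemma \ref{lem:entropy} yields a weight $c$ with $M_1+M_2<1-rm$. Replace $c$ by $c+\log M_2+\delta$ for a small $\delta>0$. The new values of $M_2$ and $M_1$ are
\[
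e^{-\delta}<1\qquad\text{and}\qquad M_1+\log M_2+\delta\le M_1+M_2-1+\delta<-rm .
\]
These strict inequalities persist for $\eta$ near $\mu^{*m}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first note that a M\"obius map $f$ belonging to a Schottky pair is hyperbolic. Indeed, let $U,V$ be its two sets and take a point outside $U\cup V$. Its forward orbit lies in $V$ and its backward orbit lies in $U$, so the two have no common limit point. This is impossible if $f$ is trivial, elliptic or parabolic.

\subsection{The spectral radius}

The first two steps below adapt classical arguments on amenable actions \cite{Kuhn} and on return probabilities \cite{Kesten,BC}.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
The upper bound follows from Theorem \ref{thm:A}. For the lower bound it suffices to show, for $\mu=\mu_1$ and $\mu=\mu_2$, that
\begin{equation}\label{eq:nothyp}
\limsup_n\Prob(Z_n\text{ is not hyperbolic})^{1/n}\ge\rho(\mu).
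\end{equation}
Let $H=\PSL_2(\R)$, and let $\pi$ be its left regular representation.

We first show that $\|\mu\|\le\|\pi(\mu)\|$. The stabilizer $P<H$ of $0\in S^1$ is amenable. Convolving a Reiter sequence on $P$ with a fixed density on $H$, we get probability densities $u_k$ on $H$ with $\|pu_k-u_k\|_1\to0$ for every $p\in P$. Let $R_x$ be the rotation by $x$, and put $\nu_k=\int R_xu_k\,d\nu(x)$. Since $R_{gx}^{-1}gR_x\in P$, we have $\|(g\nu)_k-g\nu_k\|_1\to0$ for every $g\in H$. The map $\nu\mapsto\nu_k$ is given by a Markov kernel, so it does not decrease affinity. Therefore
\[
\int\langle g\nu,\nu'\rangle\,d\mu(g)\le\liminf_k\big\langle\pi(\mu)\sqrt{\nu_k},\sqrt{\nu'_k}\big\rangle_{L^2(H)}\le\|\pi(\mu)\|.
\]

Next, let $W$ be an identity neighborhood in $H$. If $\xi\in L^2(H)$ is supported in a set $E$ with $EE^{-1}\subseteq W$, then the symmetry of $\mu$ gives
\[
\|\pi(\mu)^n\xi\|^2=\langle\pi(\mu^{*2n})\xi,\xi\rangle\le\mu^{*2n}(W)\|\xi\|^2 .
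\]
Such vectors span a dense subspace. By the spectral theorem,
\[
\rho(\mu)\le\|\pi(\mu)\|\le\limsup_n\mu^{*2n}(W)^{1/2n}.
\]

The group generated by $\supp\mu$ is non-elementary, so it is discrete or dense in $H$. If it is discrete, choose $W$ meeting it only in the identity. Then \eqref{eq:nothyp} follows. If it is dense, some $\supp\mu^{*j}$ contains an elliptic element. Choose a neighborhood $W'$ of this element, and choose $W$, so that $W'W$ consists of elliptic elements. Then $Z_{2n+j}$ is elliptic with probability at least $\mu^{*j}(W')\,\mu^{*2n}(W)$, and \eqref{eq:nothyp} follows again.
\end{proof}

\subsection{The number of walks}

The relation found below comes from the familiar device of conjugating an element until its support is small, as in \cite{BS}.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $d$ be large, and take a Fuchsian Schottky group with free generators $f_1,\dots,f_d$. The fixed points of its nontrivial elements form a countable invariant set. Following Denjoy, replace each of these points by an interval, and extend the action by increasing affine maps between the inserted intervals. Any summable family of positive lengths is allowed. Rescale the new circle to have length $1$.

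Each nontrivial element $w$ now fixes exactly two intervals pointwise. Let $J_w$ be the one inserted at its attracting point. There are $d^k$ positive words of length $k$, and $\sum_kd^k(2d)^{-k}<\infty$. So we can choose the lengths such that, for some $c_0>0$,
\[
\Leb(J_w)\ge c_0(2d)^{-k}\quad\text{for every positive word $w$ of length $k$.}
\]

Let $\mu_1$ be uniform on the $2d$ homeomorphisms $f_i^{\pm1}$ of the new circle. Let $f_0$ be a M\"obius map of the new circle that sends the complement of an arc of length $1/2d$ into an arc of length $1/2d$. Let $\mu_2$ be the law of $Rf_0R'$, where $R,R'$ are independent uniform rotations. The measure $\mu=\frac12(\mu_1+\mu_2)$ is symmetric and compactly supported.

\smallskip
\emph{The spectral radius.} An element $g$ with law $\mu_1$ or $\mu_2$ comes with random sets $U,V$ such that $g(S^1\setminus U)\subseteq V$. Any given point lies in $U$ with probability at most $1/2d$, and likewise for $V$. By the Cauchy--Schwarz inequality,
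\[
\langle g\nu,\nu'\rangle\le\sqrt{\nu(U)}+\sqrt{\nu'(V)}.
\]
Hence $\|\mu_1\|$, $\|\mu_2\|$ and $\|\mu\|$ are at most $\sqrt{2/d}$. Also $\|\mu^{*m}\|\ge\mu^{*m}(\{f_1^m\})\ge(4d)^{-m}$, so $\rho(\mu)>0$. For large $d$ we get
\[
\rho(\mu)^{-(2/3+\epsilon)}\ge5d^{1/3}.
\]
It therefore suffices to find a relation among $N\ge5^nd^{n/3}$ copies of $Z_n$.

\smallskip
\emph{Two special copies.} Choose $k\equiv n\pmod2$ with $n/3\le k<n/3+2$. Consider sequences of $n$ steps that consist of $k$ positive letters and $(n-k)/2$ consecutive pairs $f_if_i^{-1}$. Counting them shows that $Z_n$ is a positive word of length $k$ with probability at least
\[
(4d)^{-n}d^{k}d^{(n-k)/2}\ge4^{-n}d^{-n/3}.
\]
So, with probability tending to $1$, the first half of the copies contains such a word $w$. Condition on this half.

By Theorem \ref{thm:A}, an element with law $\mu_2^{*n}$ is hyperbolic with probability at least $1/2$ for large $n$. Its law is invariant under conjugation by rotations. Hence, given that it is hyperbolic, each of its two fixed points is uniformly distributed. Consider the event that $Z_n$ is a hyperbolic M\"obius map whose attracting point is in the interior of $J_w$, and whose repelling point is not one of the four boundary points of $\operatorname{Fix}(w)$. Its probability is at least
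\[
2^{-n}\cdot\tfrac12\,c_0(2d)^{-k}\ge c_1\,4^{-n}d^{-n/3},
\]
with $c_1>0$ independent of $n$. So, with probability tending to $1$, the second half of the copies contains such a map $g$.

\smallskip
\emph{The relation.} Let $z$ be the repelling point of $g$. Since $w$ is the identity on $J_w$, the supports of $v_j=g^{-j}wg^j$ shrink to $z$ as $j\to\infty$. If $wz\ne z$, then $v_j$ and $wv_jw^{-1}$ have disjoint supports for large $j$. Otherwise $z$ is interior to $\operatorname{Fix}(w)$, and $wv_jw^{-1}=v_j$ for large $j$. In both cases $[v_j,wv_jw^{-1}]=1$. This is a nontrivial relation between $w$ and $g$.
\end{proof}

\subsection{The contraction rate}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
Choose a stationary measure $\lambda$ with $h_\mu(\lambda)<r$. By \eqref{eq:add}, $\E\,\KL(Z_n\lambda\,\|\,\lambda)=n\,h_\mu(\lambda)$. On the event in \eqref{eq:B}, the set $Z_nI$ has $Z_n\lambda$-measure at least $1-e^{-\kappa n}$ and $\lambda$-measure at most $e^{-rn}$. Comparing the two measures on this set and its complement gives
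\[
\KL(Z_n\lambda\,\|\,\lambda)\ge(1-e^{-\kappa n})\,rn-\log2 .
\]
Relative entropy is nonnegative, so the probability of that event has upper limit at most $h_\mu(\lambda)/r<1$. Hence \eqref{eq:B} fails for all large $n$.
\end{proof}

\begin{thebibliography}{BNW15}

\bibitem[Ant84]{Antonov} V. A. Antonov, \emph{Modeling of processes of cyclic evolution type. Synchronization by a random signal}, Vestnik Leningrad. Univ. Mat. Mekh. Astronom. (1984), no. 2, 67--76.

\bibitem[Aou11]{Aoun} R. Aoun, \emph{Random subgroups of linear groups are free}, Duke Math. J. 160 (2011), 117--173.

\bibitem[AS22]{AounSert} R. Aoun and C. Sert, \emph{Random walks on hyperbolic spaces: concentration inequalities and probabilistic Tits alternative}, Probab. Theory Related Fields 184 (2022).

\bibitem[BC74]{BC} C. Berg and J. P. R. Christensen, \emph{On the relation between amenability of locally compact groups and the norms of convolution operators}, Math. Ann. 208 (1974), 149--153.

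\bibitem[BNW15]{BNW} F. Bassino, C. Nicaud and P. Weil, \emph{Generic properties of subgroups of free groups and finite presentations}, arXiv:1507.01088.

\bibitem[BS85]{BS} M. G. Brin and C. C. Squier, \emph{Groups of piecewise linear homeomorphisms of the real line}, Invent. Math. 79 (1985), 485--498.

\bibitem[Cho25]{Choi} I. Choi, \emph{Pivoting technique for the circle homeomorphism group}, arXiv:2504.02788.

\bibitem[DE97]{DE} P. Dupuis and R. S. Ellis, \emph{A weak convergence approach to the theory of large deviations}, Wiley, 1997.

\bibitem[DKN07]{DKN} B. Deroin, V. Kleptsyn and A. Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. 199 (2007), 199--262.

\bibitem[dlS25]{dlS} M. de la Salle, \emph{Random walk on hyperbolic groups and proper powers}, arXiv:2508.05438.

\bibitem[Fan53]{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.

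\bibitem[Gag65]{Gagliardo} E. Gagliardo, \emph{On integral transformations with positive kernel}, Proc. Amer. Math. Soc. 16 (1965), 429--434.

\bibitem[Ghy01]{Ghys} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) 47 (2001), 329--407.

\bibitem[GK22]{GK} A. Gorodetski and V. Kleptsyn, \emph{Non-stationary version of Furstenberg Theorem on random matrix products}, arXiv:2210.03805.

\bibitem[Gou22]{Gouezel} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022), 635--671.

\bibitem[Gu\'e16]{Gueritaud} F. Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. 9 (2016), 957--983.

\bibitem[GV24]{GV} M. Gilabert Vio, \emph{Probabilistic Tits alternative for circle diffeomorphisms}, arXiv:2412.08779.

\bibitem[Haa79]{Haagerup} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979), 279--293.

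\bibitem[Kes59]{Kesten} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959), 336--354.

\bibitem[KN04]{KN} V. A. Kleptsyn and M. B. Nalskii, \emph{Convergence of orbits in random dynamical systems on a circle}, Funktsional. Anal. i Prilozhen. 38 (2004), no. 4, 36--54.

\bibitem[Kuh94]{Kuhn} M. G. Kuhn, \emph{Amenable actions and weak containment of certain representations of discrete groups}, Proc. Amer. Math. Soc. 122 (1994), 751--757.

\bibitem[Mal17]{Malicet} D. Malicet, \emph{Random walks on $\Homeo(S^1)$}, Comm. Math. Phys. 356 (2017), 1083--1116.

\bibitem[Mar00]{Margulis} G. Margulis, \emph{Free subgroups of the homeomorphism group of the circle}, C. R. Acad. Sci. Paris S\'er. I Math. 331 (2000), 669--674.

\bibitem[Tit72]{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\end{thebibliography}

\end{document}
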